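\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lap}{\mathcal{L}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Almost sure well-posedness for cubic NLS]{A short proof of almost sure
local well-posedness for the cubic Schr\"odinger equation with higher order
operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Casteras, F\"oldes, and
Uraltsev on the almost sure local well-posedness of
\[
(i\partial_t-\Lap)u=\pm|u|^2u\quad\text{on } I\times\R^d,
\]
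where $\Lap$ has order $\sigma\ge2$ and the data are randomized at unit scale.
We bound the random free wave pointwise by its deterministic square function.
This reduces the problem to the classical bilinear $L^2$ estimate for
transversal waves. Neither directional spaces nor dispersive estimates are used.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{eq:nls}
\begin{cases}
(i\partial_t-\Lap)u=\pm|u|^2u&\text{on } I\times\R^d,\\
u(0)=f^\omega,
\end{cases}
\end{equation}
where $\Lap$ is a Fourier multiplier of order $\sigma$ and $f^\omega$ is the
randomization \eqref{eq:rand} of a function $f\in H^S(\R^d)$. Our purpose is to
give a short proof of the main theorem of Casteras, F\"oldes, and Uraltsev
\cite{CFU}. For the classical equation we obtain the following statement.

\begin{theorem}\label{thm:special}
Let $\Lap=-\Delta$, $d\ge3$, and $f\in H^S(\R^d)$ with
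$S>\max\{\frac{d-2}{6},\frac{d-4}{2}\}$. Almost surely, \eqref{eq:nls} has a
solution
\[
u\in e^{it\Delta}f^\omega+C\big(I;H^{\frac{d-2}{2}}(\R^d)\big)
\]
on an open interval $I\ni0$, which is unique in the sense of
Theorem~\ref{thm:main}.
\end{theorem}

The regularity left invariant by the scaling of \eqref{eq:nls} is
\[
s_c:=\frac{d-\sigma}{2}.
\]
Below it one expects ill-posedness for general data, see \cite{CCT}. To
randomize the data, fix $\psi\in C_c^\infty(\R^d)$ with
$\sum_{k\in\Z^d}\psi(\xi-k)=1$. Let $(g_k)_{k\in\Z^d}$ be i.i.d.\ complex random
variables with mean zero and finite moments of every order, and put
\begin{equation}\label{eq:rand}
f^\omega:=\sum_{k\in\Z^d}g_k(\omega)f_k,\qquad
\widehat{f_k}(\xi):=\psi(\xi-k)\widehat f(\xi).
\end{equation}

Writing the solution as a random free wave plus a smoother remainder goes back
to Bourgain \cite{B96}; see also Burq and Tzvetkov \cite{BT}. For $\Lap=-\Delta$
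on $\R^d$, B\'enyi, Oh, and Pocovnicu \cite{BOP} treated
$S>\frac{d-1}{d+1}s_c$ by bilinear Strichartz estimates in the spaces $U^p$ and
$V^p$. Shen, Soffer, and Wu \cite{SSW} refined that approach and reached
$S\ge\frac16$ for $d=3$. Dodson, L\"uhrmann, and Mendelson \cite{DLM} reached
$S>\frac13$ for $d=4$ by directional maximal and local smoothing estimates.
Fourth order operators were studied by Dinh \cite{Dinh}. A short argument of
Pocovnicu and Wang \cite{PW} allows rougher data, but it places the remainder in
an $L^p$-based space instead of $H^{s_c}$.

The paper \cite{CFU} extends the directional method to all dimensions and to
general $\Lap$, in the range
\[
S>S_{\min}:=s_c\max\Big\{\frac13,\frac{d+1-2\sigma}{d-1}\Big\}.
\]
Its sequels \cite{CFU2,CFOU} also work in directional spaces, and they lower $S$
by subtracting further terms of a multilinear expansion.

We now state the general result. The symbol of $\Lap$, also written $\Lap$, is
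real and smooth, and for all large $|\xi|$ it satisfies
\begin{equation}\label{eq:symbol}
\begin{gathered}
|\partial^\alpha\Lap(\xi)|\lesssim|\xi|^{\sigma-|\alpha|}\quad(1\le|\alpha|\le3),\\
|\nabla\Lap(\xi)|\gtrsim|\xi|^{\sigma-1},\qquad
|\det D^2\Lap(\xi)|\gtrsim|\xi|^{d(\sigma-2)}.
\end{gathered}
\end{equation}
Let $U(t):=e^{-it\Lap}$. By a solution of \eqref{eq:nls} we mean a function
$u\in C(I;L^2)\cap L^4(I\times\R^d)$ that satisfies
\[
u(t)=U(t)f^\omega\mp i\int_0^tU(t-t')\big(|u|^2u\big)(t')\,dt'
\quad\text{in }H^{-d}(\R^d).
\]
With $P_N$ denoting the Littlewood--Paley projections, let $\mathcal U(I)$ be the
set of all $v\in C(I;L^2)$ such that
\[
\sup_N N^{\gamma}\|P_Nv\|_{L^4(I\times\R^d)}<\infty
\quad\text{for some }\gamma>s_c/2.
\]

\begin{theorem}\label{thm:main}
Let $d>\sigma\ge2$, assume \eqref{eq:symbol}, and let $f\in H^S(\R^d)$ with
\[
S>S_*:=\max\Big\{\frac{s_c}{3},\ s_c-(\sigma-1)\Big\}.
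\]
There is $s>s_c$ such that, for almost every $\omega$, problem \eqref{eq:nls}
has a solution
\[
u\in U(t)f^\omega+\big(C(I;H^s(\R^d))\cap\mathcal U(I)\big)
\]
on an open interval $I\ni0$. It is the only solution in
$U(t)f^\omega+\mathcal U(I)$.
\end{theorem}

Theorem~\ref{thm:special} is the case $\Lap=-\Delta$. The hypotheses of
\cite{CFU} imply ours. Indeed, derivative bounds are assumed there up to order
$\lfloor d/\sigma\rfloor+2\ge3$, and $S_{\min}\ge S_*$ because
\[
s_c\,\frac{d+1-2\sigma}{d-1}=s_c-(\sigma-1)\frac{d-\sigma}{d-1}.
\]
The inequality $S_{\min}\ge S_*$ is strict when $d>3\sigma-2$. We do not claim
the larger range as new: for the Laplacian it is the lowest order case of
\cite{CFU2}, and general symbols are treated in \cite{CFOU}. Our contribution is
the proof, which has four steps.

\begin{description}
\item[Step 1] One change of variables and Plancherel's theorem give a bilinear
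estimate for free waves with different group velocities. All the estimates for
free waves that we need follow from it.
\item[Step 2] We seek the remainder among absolutely convergent superpositions
of modulated free waves. These inherit the estimates of Step 1.
\item[Step 3] Up to a small power of the frequency and a negligible error, each
dyadic piece of $U(t)f^\omega$ is bounded \emph{pointwise} by the square function
of its unit-scale pieces. The square function is deterministic, and Step 1
applies to it term by term. Hence the random wave obeys the bilinear estimate of
a single unit-scale piece, simultaneously against all second factors.
\item[Step 4] The random wave and the remainder now satisfy bounds of the same
form. The cubic term is estimated by the Cauchy--Schwarz inequality in two cases.
\end{description}

\begin{remark}\label{rem:unique}
Uniqueness is conditional, here as in \cite{CFU}. The theorem there is stated
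with the remainder in $C(I;H^{s_c})$, and its proof gives uniqueness among
remainders that also lie in an auxiliary space $X^{\mathfrak s,\epsilon}(I)$,
$\mathfrak s>s_c$. Some condition is needed, since
$H^{s_c}\not\subset L^3_{\mathrm{loc}}$ for $d<3\sigma/2$. We do not address
unconditional uniqueness; see \cite{LZ} for that question in the deterministic
case $d=3$, $\Lap=-\Delta$.

Our class $\mathcal U(I)$ contains the class of \cite{CFU}. The norm of
$X^{\mathfrak s,\epsilon}$ controls $N^{\mathfrak s}P_Nv$ in
$L^{2(d+\sigma)/d}_{t,x}$ and in $L^\infty_tL^{2/(1-\epsilon)}_x$. The second
bound and Bernstein's inequality give
$\|P_Nv\|_{L^\infty_{t,x}}\lesssim N^{d/2-\mathfrak s}$. Interpolating with the
first gives $\|P_Nv\|_{L^4_{t,x}}\lesssim N^{s_c/2-\mathfrak s}$, and
$\mathfrak s-s_c/2>s_c/2$.
\end{remark}

\begin{remark}
The deterministic tools are classical, although we prove them all.
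Lemma~\ref{lem:trans} is a form of Bourgain's bilinear estimate \cite{B98}, and
Lemma~\ref{lem:L4} uses the Whitney decomposition of Tao, Vargas, and Vega
\cite{TVV}. Section~\ref{sec:linear} is a variant of the theory of Bourgain
spaces \cite{B93,GTV}, \cite[Section 2.6]{Tao}. The uniqueness proof combines the
decomposition into cubes from \cite{B93} with the idea of Kato's smooth
perturbations \cite{Kato}. The closest relatives of Proposition~\ref{prop:random}
are the bilinear estimates of \cite{CFU,CFU2,CFOU}, obtained there from
directional norms. Khintchine's inequality is the standard probabilistic input
in this subject. The simplification comes from using it to compare functions
pointwise, before any norm is chosen.
\end{remark}

Sections~\ref{sec:gen}--\ref{sec:nonlinear} carry out the four steps in order,
and Section~\ref{sec:lwp} completes the proof of Theorem~\ref{thm:main}.

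\subsection{Notation}
\begin{itemize}
\item $\widehat\phi(\xi)=\int\phi(x)e^{-2\pi ix\cdot\xi}\,dx$, and $U\phi$ is the
free wave $(t,x)\mapsto U(t)\phi(x)$.
\item $\|\phi\|$ is the norm in $L^2(\R^d)$, and $\|u\|_p$ is the norm in
$L^p([-1,1]\times\R^d)$. The sign $\iint$ denotes integration over
$[-1,1]\times\R^d$.
\item $M,N,N_j$ range over $\{1,2,4,\dots\}$. We put $\Gamma_1=\{|\xi|\le2\}$ and
$\Gamma_N=\{N/2\le|\xi|\le2N\}$ for $N\ge2$. The usual smooth projections $P_N$
have symbols supported in $\Gamma_N$, and $\sum_NP_N=\mathrm{Id}$.
\item $\kappa:=\frac{\sigma-1}{2}$, so that $s_c+\kappa=\frac{d-1}{2}$, and
$\rho(M,N):=\min\{M/N,N/M\}$.
\item $\chi\in C_c^\infty(\R)$ is a fixed function equal to $1$ on $[-1,1]$.
\item Bernstein's inequality is the bound
$\|\phi\|_{L^q}\lesssim R^{d/p-d/q}\|\phi\|_{L^p}$, valid for $p\le q$ when
$\widehat\phi$ is supported in a ball of radius $R$.
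\end{itemize}

\section{Generalities}\label{sec:gen}

This section contains three estimates for free waves. The first implies the
other two.

\begin{lemma}\label{lem:trans}
Let $A,B\subset\R^d$ be bounded convex sets, and let $\nu$ be a unit vector with
\[
\nu\cdot\big(\nabla\Lap(\xi)-\nabla\Lap(\eta)\big)\ge\lambda>0
\qquad(\xi\in A,\ \eta\in B).
\]
If $\widehat{\phi_1}$ vanishes outside $A$ and $\widehat{\phi_2}$ vanishes
outside $B$, then
\[
\|U\phi_1\,U\phi_2\|_2\lesssim
\lambda^{-1/2}\min\{\diam A,\diam B\}^{\frac{d-1}{2}}\|\phi_1\|\|\phi_2\|.
\]
\end{lemma}

\begin{lemma}\label{lem:L4}
If $\widehat\phi$ is supported in a ball of radius $R\ge1$, with any center, then
$\|U\phi\|_4\lesssim R^{s_c/2}\|\phi\|$.
\end{lemma}

\begin{lemma}\label{lem:bilinear}
If $\widehat{\phi_1}$ is supported in $\Gamma_M$ and $\widehat{\phi_2}$ in
$\Gamma_N$, then
\begin{equation}\label{eq:bil}
\|U\phi_1\,U\phi_2\|_2\lesssim
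\min\{M,N\}^{s_c}\rho(M,N)^\kappa\|\phi_1\|\|\phi_2\|.
\end{equation}
If $\widehat{\phi_1}$ is also supported in a ball of radius $O(1)$, then
\begin{equation}\label{eq:bil-unit}
\|U\phi_1\,U\phi_2\|_2\lesssim\rho(M,N)^\kappa\|\phi_1\|\|\phi_2\|.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:trans}]
By symmetry assume $\diam B\le\diam A$. Choose coordinates with $\nu=e_1$ and
write $\eta=(\eta_1,\eta')$. We have
\[
U\phi_1\,U\phi_2=\int\bigg(\int
e^{2\pi ix\cdot(\xi+\eta)-it(\Lap(\xi)+\Lap(\eta))}
\widehat{\phi_1}(\xi)\widehat{\phi_2}(\eta)\,d\xi\,d\eta_1\bigg)d\eta'.
\]
For fixed $\eta'$, consider the map
$(\xi,\eta_1)\mapsto(\xi+\eta,\Lap(\xi)+\Lap(\eta))$ on the set where $\xi\in A$,
$\eta\in B$. Its Jacobian has modulus
$\partial_1\Lap(\xi)-\partial_1\Lap(\eta)\ge\lambda$. The map is injective: two
points with the same $\xi+\eta$ are joined by a segment
$y\mapsto(\xi+ye_1,\eta-ye_1)$ in $A\times B$, along which
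$\Lap(\xi)+\Lap(\eta)$ is strictly monotone. After this change of variables,
Plancherel's theorem in $(t,x)$ bounds the $L^2$ norm of the inner integral by
$C\lambda^{-1/2}\|\phi_1\|\|\widehat{\phi_2}(\cdot,\eta')\|_{L^2(\R)}$. Since
$\eta'$ ranges over a set of measure $O((\diam B)^{d-1})$, the Minkowski and
Cauchy--Schwarz inequalities finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:L4}]
Let $B$ be the ball, $a$ its center, and $c>0$ a small constant. Suppose first
that $R\le c|a|$. Then \eqref{eq:symbol} holds on $B$. It shows that the
symmetric matrix $\mathcal H=D^2\Lap(a)$ has
$\|\mathcal H^{-1}\|\lesssim|a|^{2-\sigma}$, and that
\begin{equation}\label{eq:taylor}
\nabla\Lap(\xi)-\nabla\Lap(\eta)
=\mathcal H(\xi-\eta)+O\big(c|a|^{\sigma-2}|\xi-\eta|\big)
\qquad(\xi,\eta\in B).
\end{equation}

For dyadic cubes $Q,Q'$ of the same side $\ell\in2^{\Z}$, write $Q\sim Q'$ if
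they do not touch but their parents do. The products $Q\times Q'$ with $Q\sim Q'$
partition $\{\xi\ne\eta\}$, and each $Q$ has $O(1)$ partners. For each such pair
there is $n\in\{\pm e_1,\dots,\pm e_d\}$ with
\[
\ell\le n\cdot(\xi-\eta)\le|\xi-\eta|\lesssim\ell\quad\text{on }Q\times Q'.
\]
In particular, $\ell\le2R$ if both cubes meet $B$. The unit vector
$\nu=\mathcal H^{-1}n/|\mathcal H^{-1}n|$ satisfies
$\nu\cdot\mathcal H(\xi-\eta)\gtrsim|a|^{\sigma-2}\ell$ on $Q\times Q'$. By
\eqref{eq:taylor}, for small $c$, Lemma~\ref{lem:trans} applies to $Q\cap B$ and
$Q'\cap B$ with $\lambda\approx|a|^{\sigma-2}\ell$. Put
$\widehat{\phi_Q}=\mathbf 1_Q\widehat\phi$. Since
$(U\phi)^2=\sum_{Q\sim Q'}U\phi_Q\,U\phi_{Q'}$, the triangle inequality, and the
Cauchy--Schwarz inequality at each scale, give
\[
\|U\phi\|_4^2\lesssim
\sum_{\ell\le2R}\ell^{\frac{d-2}{2}}|a|^{\frac{2-\sigma}{2}}\|\phi\|^2
\lesssim R^{s_c}\|\phi\|^2.
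\]
Here we used $d>2$, $\sigma\ge2$, and $|a|\ge R$.

If $R>c|a|$, then $\phi=\sum_{N\lesssim R}P_N\phi$. For $N\ge2/c$, cover
$\Gamma_N$ by $O(1)$ balls of radius $cN/2$ centered in $\Gamma_N$. The first
case gives $\|UP_N\phi\|_4\lesssim N^{s_c/2}\|\phi\|$. For $N<2/c$ this bound
follows from Bernstein's inequality. Now sum in $N$, using $s_c>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bilinear}]
Let $N_+=\max\{M,N\}$ and $N_-=\min\{M,N\}$. If $N_+\approx N_-$, then
\eqref{eq:bil} follows from Lemma~\ref{lem:L4} and H\"older's inequality, and
\eqref{eq:bil-unit} follows from Bernstein's bound
$\|U\phi_1\|_\infty\lesssim\|\phi_1\|$.

Let $N_+\gg N_-$. Splitting the factor of higher frequency into $O(1)$ pieces, we
may assume that its Fourier support lies in a ball $A$ with center
$a\in\Gamma_{N_+}$ and radius $cN_+$, where $c$ is small. Let
$B=\{|\eta|\le2N_-\}$ and $\nu=\nabla\Lap(a)/|\nabla\Lap(a)|$. On $A\times B$,
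\[
\nu\cdot\big(\nabla\Lap(\xi)-\nabla\Lap(\eta)\big)
\ge|\nabla\Lap(a)|-O(cN_+^{\sigma-1})-O(N_-^{\sigma-1})\gtrsim N_+^{\sigma-1}.
\]
Lemma~\ref{lem:trans} gives the constant $N_-^{(d-1)/2}N_+^{-\kappa}$, which is
\eqref{eq:bil}. For \eqref{eq:bil-unit}, intersect the convex set that carries
$\widehat{\phi_1}$ with the ball of radius $O(1)$. The constant becomes
$N_+^{-\kappa}\le\rho(M,N)^\kappa$.
\end{proof}

\section{Linear non-homogeneous estimates}\label{sec:linear}

For $r\ge0$, let $X^r$ be the space of functions
\[
h(t)=\int_\R e^{it\tau}U(t)a(\tau)\,d\tau,\qquad
\|h\|_{X^r}:=\int_\R\|a(\tau)\|_{H^r}\,d\tau<\infty.
\]
The density $a$ is determined by $h$, so $X^r$ is a Banach space. It embeds in
$C_b(\R;H^r)$, its norm is invariant under time translations, and
$\|P_Nh\|_{X^0}\lesssim N^{-r}\|h\|_{X^r}$. If
$\zeta(t)=\int e^{it\tau}\tilde\zeta(\tau)\,d\tau$ is a scalar function, then
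\[
\|\zeta\,U\phi\|_{X^r}=\|\zeta\|_{\mathcal A}\|\phi\|_{H^r},\qquad
\|\zeta\|_{\mathcal A}:=\|\tilde\zeta\|_{L^1(\R)}.
\]
The factor $e^{it\tau}$ has modulus one. By Minkowski's inequality, the estimates
of Lemmas~\ref{lem:L4} and~\ref{lem:bilinear} therefore remain true when a free
wave $UP_N\phi$ is replaced by $P_Nh$, and $\|P_N\phi\|$ by $\|P_Nh\|_{X^0}$.

For $w$ defined on $[-1,1]\times\R^d$ and extended by zero, and for $0<T\le1$, set
\[
\mathcal I_Tw(t):=\chi(t/T)\int_0^tU(t-t')w(t')\,dt',\qquad
\|w\|_*:=\sup_{\|h\|_{X^0}\le1}\Big|\iint w\,\overline h\Big|.
\]

\begin{proposition}\label{prop:duhamel}
For $0<\theta<1$ and $w\in L^2([-1,1]\times\R^d)$,
\[
\|\mathcal I_Tw\|_{X^0}\lesssim_\theta T^{\theta/2}\|w\|_*^{1-\theta}\|w\|_2^{\theta}.
\]
\end{proposition}

\begin{proof}
Let $b(\tau)=\frac1{2\pi}\int e^{-it\tau}U(-t)w(t)\,dt$. Testing $w$ against
$\chi(t)e^{it\tau}U(t)\phi$ gives $\|b\|_{L^\infty_\tau L^2_x}\lesssim\|w\|_*$,
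and Plancherel's theorem gives $\|b\|_{L^2_\tau L^2_x}\lesssim\|w\|_2$. By
Parseval's identity in time,
\[
\mathcal I_Tw(t)=\int_\R\zeta_\tau(t)U(t)b(\tau)\,d\tau,
\]
where
\[
\zeta_\tau(t)=\chi(t/T)\frac{e^{it\tau}-1}{i\tau}
=t\chi(t/T)\int_0^1e^{iyt\tau}\,dy.
\]
The norm of $\mathcal A$ is invariant under dilations and modulations, so these
two formulas give $\|\zeta_\tau\|_{\mathcal A}\lesssim\min\{|\tau|^{-1},T\}$. By
H\"older's inequality,
\[
\|\mathcal I_Tw\|_{X^0}\lesssim\int_\R\min\{|\tau|^{-1},T\}\|b(\tau)\|\,d\tau
\lesssim_\theta T^{\theta/2}\|b\|_{L^{2/\theta}_\tau L^2_x}.
\]
The last norm is at most
$\|b\|_{L^\infty_\tau L^2_x}^{1-\theta}\|b\|_{L^2_\tau L^2_x}^{\theta}$.
\end{proof}

\section{Probabilistic estimates}\label{sec:prob}

Set $F:=\chi(t)U(t)f^\omega$, which is the random free wave for $|t|\le1$. The
following proposition is the only place where randomness enters.

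\begin{proposition}\label{prop:random}
Let $f\in H^S(\R^d)$, $0<S'<S$, and $0<\beta<\kappa$. Almost surely, $F\in X^S$
and there is $K(\omega)<\infty$ such that
\[
\|P_MF\,P_Nh\|_2\le K(\omega)M^{-S'}\rho(M,N)^\beta\|P_Nh\|_{X^0}
\]
for all $M,N$ and all $h\in X^0$.
\end{proposition}

We need Khintchine's inequality in the following form.

\begin{lemma}\label{lem:khintchine}
For every even integer $p\ge2$ and finitely many $c_k\in\mathbb C$,
\[
\E\Big|\sum_kg_kc_k\Big|^p\lesssim_p\Big(\sum_k|c_k|^2\Big)^{p/2}.
\]
\end{lemma}

\begin{proof}
Expand the power. A monomial in which some index occurs exactly once has mean
zero. Group the other monomials by the pattern of equal indices, and use
$\E|g_0|^p<\infty$ and $\sum|c_k|^j\le(\sum|c_k|^2)^{j/2}$ for $j\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
We may assume $\|f\|_{H^S}=1$. The supports of the $\widehat{f_k}$ have bounded
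overlap, so $\E\|f^\omega\|_{H^S}^2\lesssim1$ and $F\in X^S$ almost surely. For
the same reason, $\sum_k\|P_Mf_k\|^2\lesssim M^{-2S}$. For $|t|\le1$, $P_MF$ is
the finite sum $\sum_kg_kUP_Mf_k$. Its square function
\[
G_M:=\Big(\sum_k|UP_Mf_k|^2\Big)^{1/2}
\]
does not depend on $\omega$, and $\|G_M\|_2\lesssim M^{-S}$. Write
$\rho=\rho(M,N)$. Applying \eqref{eq:bil-unit} to each $k$, we get
\begin{equation}\label{eq:square}
\|G_M\,P_Nh\|_2^2=\sum_k\|UP_Mf_k\,P_Nh\|_2^2
\lesssim M^{-2S}\rho^{2\kappa}\|P_Nh\|_{X^0}^2.
\end{equation}

Let $\epsilon=\min\{\frac{S-S'}{2},\kappa-\beta\}$ and $\lambda=(MN)^\epsilon$.
Then, pointwise,
\begin{equation}\label{eq:pointwise}
|P_MF|\le\lambda G_M+E_{M,N},\qquad
E_{M,N}:=|P_MF|\,\mathbf 1_{\{|P_MF|>\lambda G_M\}}.
\end{equation}
At each point $(t,x)$ with $G_M\ne0$, Lemma~\ref{lem:khintchine} gives
\[
\E\,E_{M,N}^2\le(\lambda G_M)^{2-p}\,\E|P_MF|^p\lesssim_p\lambda^{2-p}G_M^2,
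\]
while $E_{M,N}=0$ where $G_M=0$. Integrating in $(t,x)$ and taking $p$ even with
$\epsilon(p-2)>2d$, we find
\[
\E\sum_{M,N}M^{2S}(MN)^{2d}\|E_{M,N}\|_2^2<\infty.
\]
Hence, almost surely, $\|E_{M,N}\|_2\lesssim_\omega M^{-S}(MN)^{-d}$ for all
$M,N$. Since $\|P_Nh\|_\infty\lesssim N^{d/2}\|P_Nh\|_{X^0}$ and
$(MN)^{-d/2}\le\rho^\kappa$, it follows that
\[
\|E_{M,N}\,P_Nh\|_2\lesssim_\omega M^{-S}\rho^\kappa\|P_Nh\|_{X^0}.
\]
Together with \eqref{eq:square} and \eqref{eq:pointwise}, this gives
\[
\|P_MF\,P_Nh\|_2\lesssim_\omega(MN)^\epsilon M^{-S}\rho^\kappa\|P_Nh\|_{X^0}.
\]
The claim follows from $MN\le M^2/\rho$ and the choice of $\epsilon$.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlinear}

Since $S>S_*=s_c-2\min\{s_c/3,\kappa\}$, we can fix
\[
0<\delta\le\beta<\min\{s_c/3,\kappa\}\quad\text{such that}\quad
S':=s_c-2\beta+2\delta<S.
\]
Put $s:=s_c+\delta$. Then $S'>\beta$, $s>2\beta$, and $S'+2\beta=s+\delta$. From
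now on, fix $\omega$ for which the conclusion of Proposition~\ref{prop:random}
holds. Implicit constants may depend on $\omega$.

\begin{proposition}\label{prop:cubic}
There is $\theta>0$ with the following property. If each of $u_1,u_2,u_3$ is
either $F$ or an element of the closed unit ball of $X^s$, then for $0<T\le1$,
\[
\|\mathcal I_T(u_1\overline{u_2}u_3)\|_{X^s}\lesssim T^{\theta/2}.
\]
\end{proposition}

\begin{proof}
Put $(r_j,m_j)=(S',S')$ if $u_j=F$, and $(r_j,m_j)=(s,\delta)$ otherwise. By
Proposition~\ref{prop:random} and \eqref{eq:bil}, respectively,
\begin{equation}\label{eq:type}
\begin{aligned}
\|P_Mu_j\|_{X^0}&\lesssim M^{-r_j},\\
\|P_Mu_j\,P_Nh\|_2&\lesssim M^{-m_j}\rho(M,N)^\beta\|P_Nh\|_{X^0}
\qquad(h\in X^0).
\end{aligned}
\end{equation}
In both cases $m_j\ge\delta$ and $r_j+m_j\ge2\beta$. Taking $h=u_j$ and $N=M$, we
get
\begin{equation}\label{eq:inL4}
\|P_Mu_j\|_4\lesssim M^{-\beta},
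\end{equation}
so the Littlewood--Paley series of $u_j$ converges in $L^4$. Therefore
$w:=u_1\overline{u_2}u_3$ is bounded in $L^2_tL^1_x$ by
$\|u_1\|_4\|u_2\|_4\|u_3\|_{L^\infty_tL^2_x}\lesssim1$, and
$\|P_Nw\|_2\lesssim N^{d/2}$. We claim that
\begin{equation}\label{eq:claim}
\|P_Nw\|_*\lesssim N^{-s-\delta/2}.
\end{equation}
Given this, Proposition~\ref{prop:duhamel} yields
\[
\|\mathcal I_TP_Nw\|_{X^s}\lesssim
T^{\theta/2}N^{s-(1-\theta)(s+\delta/2)+\theta d/2}\le T^{\theta/2}N^{-\delta/4}
\]
for small $\theta$, and the proposition follows by summing in $N$.

To prove \eqref{eq:claim}, let $\|h\|_{X^0}\le1$, and put $y=P_Nh$ and
$y_j=P_{N_j}u_j$. The integral $\iint P_Nw\,\overline h$ is the sum over
$N_1,N_2,N_3$ of $\iint y_1\overline{y_2}y_3\overline y$, and these terms vanish
unless $\max_jN_j\gtrsim N$. We bound each term by
\[
\Lambda:=\iint|y_1y_2y_3y|.
\]
This expression is symmetric in the three factors, so we assume $N_1\ge N_2,N_3$
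and $N_1\gtrsim N$.

\smallskip\noindent\textbf{Case 1: $u_1\ne F$.} Apply the bilinear bound in
\eqref{eq:type} to $u_2$ and to $u_3$:
\[
\Lambda\le\|y_2y_1\|_2\|y_3y\|_2
\lesssim N_2^{-\delta}\Big(\frac{N_2}{N_1}\Big)^\beta N_1^{-s}
\le N_1^{-s-\delta}.
\]

\smallskip\noindent\textbf{Case 2: $u_1=F$.} For $j=2,3$, \eqref{eq:type} gives
\[
\|y_1y_j\|_2\lesssim N_1^{-S'}\Big(\frac{N_j}{N_1}\Big)^\beta N_j^{-r_j},\qquad
\|y_jy\|_2\lesssim N_j^{-m_j}\Big(\frac{N_j}{N}\Big)^\beta.
\]
As $r_j+m_j\ge2\beta$, the product of these two norms is
$O(N_1^{-S'-\beta}N^{-\beta})$. We use the Cauchy--Schwarz inequality with both
pairings and take the geometric mean:
\[
\Lambda\le\prod_{j=2,3}\big(\|y_1y_j\|_2\|y_jy\|_2\big)^{1/2}
\lesssim N_1^{-S'-\beta}N^{-\beta}
=N_1^{-s-\delta}\Big(\frac{N_1}{N}\Big)^\beta.
\]

In both cases $\Lambda\lesssim N_1^{-s-\delta}(N_1/N)^\beta$. For each $N_1$
there are $O(\log^2(2N_1))$ pairs $(N_2,N_3)$. Since $s>\beta$, summing over
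$N_1\gtrsim N$ gives \eqref{eq:claim}.
\end{proof}

\section{Almost sure local well-posedness of cubic NLS}\label{sec:lwp}

We keep the parameters and the $\omega$ fixed in Section~\ref{sec:nonlinear}. On
an interval $I\subset[-1,1]$ containing $0$, the function $u=F+v$ solves
\eqref{eq:nls} when
\begin{equation}\label{eq:forced}
v(t)=\mp i\int_0^tU(t-t')\big(|F+v|^2(F+v)\big)(t')\,dt'\qquad(t\in I).
\end{equation}

\begin{proposition}\label{prop:exist}
For some $T\in(0,1]$, equation \eqref{eq:forced} has a solution
$v\in C(I;H^s)\cap\mathcal U(I)$ on $I=(-T,T)$.
\end{proposition}

\begin{proof}
Let $\Phi(v)=\mp i\,\mathcal I_T\big(|F+v|^2(F+v)\big)$. Expand the cubic term and
apply Proposition~\ref{prop:cubic}. For $v,v'$ in the closed unit ball of $X^s$,
we obtain
\[
\|\Phi(v)\|_{X^s}\lesssim T^{\theta/2},\qquad
\|\Phi(v)-\Phi(v')\|_{X^s}\lesssim T^{\theta/2}\|v-v'\|_{X^s}.
\]
For small $T$, the map $\Phi$ is thus a contraction of that ball. Its fixed point
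$v\in C(\R;H^s)$ solves \eqref{eq:forced} on $I$. Lemma~\ref{lem:L4} gives
$\|P_Nv\|_4\lesssim N^{-s_c/2-\delta}$, so $v\in\mathcal U(I)$.
\end{proof}

\begin{proposition}\label{prop:unique}
Two solutions $v_1,v_2\in\mathcal U(I)$ of \eqref{eq:forced} coincide.
\end{proposition}

\begin{proof}
Fix a compact interval $J$ with $0\in J\subset I$, and put
\[
W_M:=\mathbf 1_J\big(|P_MF|+|P_Mv_1|+|P_Mv_2|\big),\qquad W:=\sum_MW_M.
\]
By \eqref{eq:inL4} and the definition of $\mathcal U(I)$, we have $W\in L^4$. By
Bernstein's inequality, $\|W_M\|_\infty\lesssim M^{d/2}$. We claim that, for some
$\epsilon>0$,
\begin{equation}\label{eq:mult}
\|W_Mh\|_2\lesssim M^{-\epsilon}\|h\|_{X^0}.
\end{equation}
For the term $P_MF$, sum the estimate of Proposition~\ref{prop:random} over $N$.
For the terms $P_Mv_j$, it suffices by Minkowski's inequality to take $h=U\phi$.
Split $\phi=\sum_Q\phi_Q$ over a grid of frequency cubes of side $M$. The spatial
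Fourier supports of the products $P_Mv_j\,U\phi_Q$ have bounded overlap. Hence
Lemma~\ref{lem:L4} gives
\[
\|\mathbf 1_JP_Mv_j\,U\phi\|_2^2
\lesssim\sum_Q\|\mathbf 1_JP_Mv_j\|_4^2\|U\phi_Q\|_4^2
\lesssim M^{s_c-2\gamma}\|\phi\|^2
\]
with $\gamma>s_c/2$, which proves \eqref{eq:mult}.

Let $z=v_1-v_2$ and $J_T=J\cap[-T,T]$. On $J_T$, the difference of the two cubic
terms is $O(W^2|z|)$. We can therefore write it as $Wy$, where
$|y|\lesssim\mathbf 1_{J_T}W|z|$. Note that $y\in L^2$, because $|z|\le W$ on $J$.
On $J_T$ we have
\[
z=\mp i\sum_M\mathcal I_T(W_My).
\]
By \eqref{eq:mult}, $\|W_My\|_*\lesssim M^{-\epsilon}\|y\|_2$, and also
$\|W_My\|_2\lesssim M^{d/2}\|y\|_2$. For small $\theta$,
Proposition~\ref{prop:duhamel} shows that the series converges in $X^0$, with
norm $O(T^{\theta/2}\|y\|_2)$. Using \eqref{eq:mult} once more,
\[
\|y\|_2\lesssim\|\mathbf 1_{J_T}Wz\|_2\lesssim T^{\theta/2}\|y\|_2.
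\]
For small $T$ this forces $y=0$, and so $z=0$ on $J_T$. The bounds on $W_M$ are
invariant under time translation. We can thus repeat the argument, with the same
$T$, from any time in $J$ at which $z$ vanishes. Finitely many repetitions give
$z=0$ on $J$, and $J$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conclusion of Proposition~\ref{prop:random} holds for almost every $\omega$.
For such $\omega$, take $I$ and $v$ from Proposition~\ref{prop:exist}. On $I$ we
have $F=U(t)f^\omega$, and $F\in L^4$ by \eqref{eq:inL4}. Hence $u=F+v$ is a
solution of the required form. It is unique by Proposition~\ref{prop:unique}.
\end{proof}

\end{document}
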